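\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\co}{co}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Symmetric multisets of permutations via integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gessel and Reutenauer asked which collections of permutations have a symmetric quasisymmetric generating function. Bloom answered with four conditions on a multiset of permutations, each equivalent to symmetry, and deduced a conjecture of Elizalde and Roichman. We give a short, self-contained proof of his full theorem. Three of the conditions say that a weighted count of integer matrices is unchanged by transposing, by permuting rows, or by permuting columns. The fourth is handled by inclusion--exclusion. The proof uses no tableaux, Schur functions or shuffle theorems.
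\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $n\geq 1$ and let $\fS_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, with $(\pi\tau)(u)=\pi(\tau(u))$. The notation $B\Subset\fS_n$ means that $B$ is a finite multiset of permutations. Repeated elements are treated as distinct objects in all counts and bijections, and the product $AB$ of two multisets has one element $\pi\tau$ for each pair $(\pi,\tau)\in A\times B$.

Let $\Des(\pi)=\{u\in[n-1]:\pi(u)>\pi(u+1)\}$, and write $A\equiv B$ if some bijection $A\to B$ preserves $\Des$. The letters $J,K,L$ stand for subsets of $[n-1]$, and $\overline J=[n-1]\setminus J$. Put
$$R_J=\{\pi\in\fS_n:\Des(\pi)\subseteq J\}\qquad\text{and}\qquad R_J^{-1}=\{\pi^{-1}:\pi\in R_J\}.$$
The second set is called an \emph{inverse $J$-class}. Cutting the list $1,2,\ldots,n$ after each element of $J$ divides it into the \emph{$J$-intervals}, so $R_J$ consists of the permutations that increase on every $J$-interval. The sizes of the $J$-intervals, from left to right, form a composition $\co(J)$ of $n$, and every composition of $n$ comes from exactly one $J$. We write $J\sim K$ if $\co(J)$ and $\co(K)$ are rearrangements of each other.

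The monomial and fundamental quasisymmetric functions are
$$M_{(\alpha_1,\ldots,\alpha_p)}=\sum_{i_1<\cdots<i_p}x_{i_1}^{\alpha_1}\cdots x_{i_p}^{\alpha_p}
\qquad\text{and}\qquad F_{J,n}=\sum_{K\supseteq J}M_{\co(K)}.$$
A multiset $B\Subset\fS_n$ is \emph{symmetric} if Gessel's generating function \cite{Ges84}
$$Q(B)=\sum_{\pi\in B}F_{\Des(\pi),n}$$
is invariant under permutations of the variables. The problem of describing such $B$ goes back to Gessel and Reutenauer \cite{GesReu93}. Bloom \cite{Blo20} showed that these five conditions are equivalent:
\begin{enumerate}
\item[a)] $B$ is $D$-symmetric (see Definition~\ref{def:Dsym});
\item[b)] $BR_J^{-1}\equiv R_J^{-1}B$ for all $J$;
\item[c)] $BR_J^{-1}\equiv BR_K^{-1}$ for all $J\sim K$;
\item[d)] $R_J^{-1}B\equiv R_K^{-1}B$ for all $J\sim K$;
\item[e)] $B$ is symmetric.
\end{enumerate}
This settled Conjecture~10.4 of Elizalde and Roichman \cite{EliRoi17}. Our aim is a simpler proof of the equivalence.

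Bloom's proof is the only earlier proof of the full theorem that we know. It reaches b), c) and d) through a), with the help of Stanley's shuffle theorem. To obtain a) from e), it expands $Q(B)$ in Schur functions, passes to Knuth classes by the Robinson--Schensted correspondence, and follows descents through a product of promotion operators. To obtain e) from b), it compares the permutations with a single descent on the two sides and solves the resulting linear system by a maximum principle.

None of these steps is needed here. We express b), c) and d) through one sum $N(J,K)$ over integer matrices, and all three then follow from e) by rearranging matrix entries. To obtain e) from b), we compare $N(J,K)$ with $N(K,J)$ for $J\sim K$. This choice leaves a single equation in place of a linear system, and that equation is the one to be proved.

The ingredients have the following sources. The matrices come from the classical multiplication rule for Solomon's descent algebra \cite{Sol76}, in the form given by Garsia and Remmel \cite{GarRem85} and Garsia and Reutenauer \cite[Proposition~1.1]{GarReu89}; see also \cite{vW98}. We include its short proof. The link between that algebra and quasisymmetric functions is due to Gessel \cite{Ges84}. Under this link, Proposition~\ref{prop:sym->bcd} expresses Solomon's theorem that the differences $\sum_{\pi\in R_J}\pi-\sum_{\pi\in R_K}\pi$ with $J\sim K$ span an ideal with commutative quotient. The leading term isolated in Proposition~\ref{prop:b->sym} is also familiar in the descent algebra \cite[Lemma~1]{AtkvW97}. From Bloom we keep the idea of downward induction on the number of parts in that proposition, and the use of the empty descent set in Proposition~\ref{prop:acd->sym}. Finally, an inclusion--exclusion argument close to the one in Proposition~\ref{prop:sym->a} appears in Le's work on harmonic set systems \cite[Section~3]{Le26}, where it serves to study the sizes of symmetric sets.

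Section~\ref{sec:prelim} contains the counting lemmas. Section~\ref{sec:char} states the theorem, recovers Bloom's corollaries, and derives b), c) and d) from symmetry. Subsection~\ref{subsec:suff} shows that each of a)--d) implies symmetry, and Subsection~\ref{subsec:nec} derives a) from symmetry.

\section{Preliminaries}\label{sec:prelim}

For $A\Subset\fS_n$, let $A_J$ be the multiset of elements of $A$ that lie in $R_J$. We begin with standard facts showing that the numbers $|A_J|$ detect both equidistribution and symmetry.

\begin{lemma}\label{lem:basic}
Let $A,B\Subset\fS_n$.
\begin{enumerate}
\item[(i)] Let $f$ and $g$ be maps from $A$ and $B$, respectively, to the subsets of a finite set $X$. If
$$|\{\pi\in A:f(\pi)\subseteq T\}|=|\{\pi\in B:g(\pi)\subseteq T\}|\quad\text{for all }T\subseteq X,$$
then there is a bijection $\Psi:A\to B$ with $g\circ\Psi=f$.
\item[(ii)] $A\equiv B$ if and only if $|A_J|=|B_J|$ for all $J$.
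\item[(iii)] $B$ is symmetric if and only if $|B_J|=|B_K|$ for all $J\sim K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), inclusion--exclusion gives $|f^{-1}(T)|=|g^{-1}(T)|$ for every $T$, so the fibers can be matched. Taking $f$ and $g$ to be $\Des$ gives the nontrivial direction of (ii). Part (iii) holds because $Q(B)=\sum_J|B_J|\,M_{\co(J)}$.
\end{proof}

Let $\cU=(U_1,U_2,\ldots)$ be an \emph{ordered set partition} of $[n]$, that is, a list of disjoint nonempty blocks covering $[n]$. The permutation $\delta_\cU$ assigns the values $1,2,\ldots,n$ first to the elements of $U_1$ in increasing order, then to those of $U_2$ in increasing order, and so on. Thus, for $x\in U_i$ and $y\in U_j$,
\begin{equation}\label{eq:delta}
\delta_\cU(x)<\delta_\cU(y)\iff i<j,\ \text{ or }\ i=j\text{ and }x<y.
\end{equation}
Let $\Pi(n,K)$ be the set of those $\cU$ whose list of block sizes is $\co(K)$. The one-line notation of $\delta_\cU^{-1}$ is the concatenation of the sorted blocks, so $\cU\mapsto\delta_\cU^{-1}$ is a bijection $\Pi(n,K)\to R_K$.

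\begin{definition}
Let $\cM(J,K)$ be the set of matrices of nonnegative integers with row sums $\co(J)$ and column sums $\co(K)$. The nonzero entries of such a matrix $Z$, read row by row from the top left, form a composition of $n$. Let $r(Z)$ be the corresponding subset of $[n-1]$.
\end{definition}

\begin{lemma}[Solomon's rule]\label{lem:rule}
As multisets, $\displaystyle R_KR_J=\bigsqcup_{Z\in\cM(J,K)}R_{r(Z)}$.
\end{lemma}

\begin{proof}
Fix $\pi\in\fS_n$. Its multiplicity in $R_KR_J$ is the number of $\cU\in\Pi(n,K)$ with $\delta_\cU\pi\in R_J$. Encode $\cU$ by the word $w=w_1\cdots w_n$ for which $\pi(u)\in U_{w_u}$. Every word in which the letters $1,2,\ldots$ have multiplicities $\co(K)$ arises exactly once. By \eqref{eq:delta}, we have $\delta_\cU\pi\in R_J$ if and only if
\begin{enumerate}
\item[(A)] $w$ is weakly increasing on each $J$-interval, and
\item[(B)] $\pi(u)<\pi(u+1)$ for all $u\in\overline J$ with $w_u=w_{u+1}$.
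\end{enumerate}
The words satisfying (A) correspond bijectively to the matrices $Z\in\cM(J,K)$, where $Z_{ij}$ is the number of letters $j$ in the $i$th $J$-interval. Cut such a word after each position in $J$ and wherever the letter changes. The lengths of the pieces are the nonzero entries of $Z$, row by row, so (B) says that $\pi\in R_{r(Z)}$. Hence $\pi$ has the same multiplicity on both sides.
\end{proof}

\begin{exa}
For $n=3$, $J=\{1\}$ and $K=\{2\}$, the set $\cM(J,K)$ consists of
$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\2&0\end{pmatrix},$$
which read $(1,1,1)$ and $(1,2)$. Accordingly,
$$\{123,132,231\}\cdot\{123,213,312\}=\fS_3\sqcup\{123,213,312\}.$$
\end{exa}

Given $B\Subset\fS_n$, call $|B_{r(Z)}|$ the \emph{weight} of $Z$ and set
$$N(J,K)=\sum_{Z\in\cM(J,K)}|B_{r(Z)}|.$$
This one sum describes multiplication by inverse classes on both sides.

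\begin{lemma}\label{lem:count}
For all $J$ and $K$ we have $|(BR_J^{-1})_K|=N(J,K)=|(R_K^{-1}B)_J|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rule}, $N(J,K)$ counts the triples $(\pi,\sigma,\tau)\in B\times R_K\times R_J$ with $\pi=\sigma\tau$. Writing this equation as $\pi\tau^{-1}=\sigma$ gives the first equality, and writing it as $\sigma^{-1}\pi=\tau$ gives the second.
\end{proof}

\section{The characterization of symmetric multisets}\label{sec:char}

For an ordered set partition $\cU$ of $[n]$, let $\cU^*$ be the set of $u\in[n-1]$ such that $u$ and $u+1$ share a block.

\begin{definition}[Bloom]\label{def:Dsym}
A multiset $B\Subset\fS_n$ is \emph{$D$-symmetric} if each ordered set partition $\cU$ of $[n]$ admits a bijection $\Psi_\cU:B\to B$ with
\begin{equation}\label{eq:Dsym}
u\in\Des(\pi)\iff\delta_\cU(u)\in\Des(\Psi_\cU(\pi))\qquad\text{for all }u\in\cU^*,\ \pi\in B.
\end{equation}
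\end{definition}

\begin{thm}[Bloom \cite{Blo20}]\label{thm:main}
For every $B\Subset\fS_n$, these conditions are equivalent:
\begin{enumerate}
\item[a)] $B$ is $D$-symmetric;
\item[b)] $BR_J^{-1}\equiv R_J^{-1}B$ for all $J$;
\item[c)] $BR_J^{-1}\equiv BR_K^{-1}$ for all $J\sim K$;
\item[d)] $R_J^{-1}B\equiv R_K^{-1}B$ for all $J\sim K$;
\item[e)] $B$ is symmetric.
\end{enumerate}
\end{thm}

We first recover the three consequences drawn in \cite{Blo20}; they are not used in the proof. Part (i) below, for Schur-positive $Q(B)$, is the conjecture of Elizalde and Roichman. Part (ii) is originally due to Gessel and Reutenauer \cite{GesReu93}. Write $D_J^{-1}=\{\pi^{-1}:\Des(\pi)=J\}$.

\begin{corollary}
Let $B\Subset\fS_n$ be symmetric and let $J\subseteq[n-1]$.
\begin{enumerate}
\item[(i)] We have $BD_J^{-1}\equiv D_J^{-1}B$.
\item[(ii)] Every conjugacy class of $\fS_n$ is symmetric.
\item[(iii)] Both $BR_J^{-1}$ and $R_J^{-1}B$ are symmetric.
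\end{enumerate}
\end{corollary}

\begin{proof}
Since $R_J^{-1}=\bigsqcup_{K\subseteq J}D_K^{-1}$, part (i) follows from b) by inclusion--exclusion. A conjugacy class commutes with every subset of $\fS_n$ and so satisfies b), which gives (ii). For (iii), Lemma~\ref{lem:count} and d) show that $|(BR_J^{-1})_K|=|(R_K^{-1}B)_J|$ depends on $K$ only through its $\sim$-class. So $BR_J^{-1}$ is symmetric, and by b) so is $R_J^{-1}B$.
\end{proof}

We now prove Theorem~\ref{thm:main}, comparing each condition directly with e):
\begin{itemize}
\item e) implies b), c) and d) by Proposition~\ref{prop:sym->bcd};
\item each of a), c) and d) implies e) by Proposition~\ref{prop:acd->sym};
\item b) implies e) by Proposition~\ref{prop:b->sym};
\item e) implies a) by Proposition~\ref{prop:sym->a}.
\end{itemize}
Fix $B\Subset\fS_n$. Lemmas~\ref{lem:basic} and~\ref{lem:count} turn b)--e) into the following equivalent statements, which we use from now on:
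\begin{enumerate}
\item[b)] $N(J,K)=N(K,J)$ for all $J$ and $K$;
\item[c)] $N(J,L)=N(K,L)$ for all $J\sim K$ and all $L$;
\item[d)] $N(L,J)=N(L,K)$ for all $J\sim K$ and all $L$;
\item[e)] $|B_J|=|B_K|$ for all $J\sim K$.
\end{enumerate}

\begin{prop}\label{prop:sym->bcd}
Condition e) implies b), c) and d).
\end{prop}

\begin{proof}
By e), rearranging the entries of a matrix does not change its weight. Transposition is a bijection $\cM(J,K)\to\cM(K,J)$, which gives b). If $J\sim K$, a fixed permutation of the rows is a bijection $\cM(J,L)\to\cM(K,L)$, and the same permutation of the columns is a bijection $\cM(L,J)\to\cM(L,K)$. These give c) and d).
\end{proof}

\subsection{Sufficiency of the four conditions}\label{subsec:suff}

\begin{prop}\label{prop:acd->sym}
Each of a), c) and d) implies e).
\end{prop}

\begin{proof}
For c) and d), take $L=\emptyset$. A matrix with one column or one row is determined by its row and column sums, so $N(J,\emptyset)=N(\emptyset,J)=|B_J|$ for every $J$.

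Now assume a) and let $J\sim K$. Let $\cU$ consist of the $J$-intervals, ordered so that their sizes read $\co(K)$. Then $\cU^*=\overline J$. Also $\delta_\cU$ translates the $i$th block onto the $i$th $K$-interval, so $\delta_\cU(\cU^*)=\overline K$. By \eqref{eq:Dsym}, $\pi$ has no descent in $\overline J$ exactly when $\Psi_\cU(\pi)$ has none in $\overline K$. Hence $|B_J|=|B_K|$.
\end{proof}

\begin{prop}\label{prop:b->sym}
Condition b) implies e).
\end{prop}

\begin{proof}
Suppose that b) holds and e) fails. Choose $J\sim K$ with $|B_J|\neq|B_K|$ so that the number $p$ of parts of $\co(J)$ is as large as possible. By b) and transposition,
\begin{equation}\label{eq:diff}
0=N(J,K)-N(K,J)=\sum_{Z\in\cM(J,K)}\bigl(|B_{r(Z)}|-|B_{r(Z^{\mathsf T})}|\bigr).
\end{equation}
Each $Z$ here is a $p\times p$ matrix with no zero row or column, so it has at least $p$ nonzero entries. If it has more than $p$, then its term vanishes by the choice of $p$, because $r(Z)\sim r(Z^{\mathsf T})$. If it has exactly $p$, then there is one in each row and each column, so $r(Z)=J$ and $r(Z^{\mathsf T})=K$.

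At least one matrix of the second kind exists: since $J\sim K$, we can permute the columns of the diagonal matrix with diagonal $\co(J)$ to obtain column sums $\co(K)$. The sum in \eqref{eq:diff} is therefore a positive multiple of $|B_J|-|B_K|\neq0$, a contradiction.
\end{proof}

\subsection{Necessity of $D$-symmetry}\label{subsec:nec}

\begin{prop}\label{prop:sym->a}
Condition e) implies a).
\end{prop}

\begin{proof}
Fix $\cU$ and write $\delta=\delta_\cU$. For $S\subseteq[n-1]$, let $G_S$ be the graph on $[n]$ with edges $\{u,u+1\}$ for $u\in S$. Its components are the $\overline S$-intervals.

Let $S\subseteq\cU^*$. For $u\in S$, the numbers $u$ and $u+1$ are consecutive elements of one block, so $\delta(u+1)=\delta(u)+1$. Thus $\delta(S)\subseteq[n-1]$, and $\delta$ is an isomorphism $G_S\to G_{\delta(S)}$. Comparing the sizes of components gives $\overline S\sim\overline{\delta(S)}$, so by e)
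\begin{equation}\label{eq:avoid}
|B_{\overline S}|=|B_{\overline{\delta(S)}}|.
\end{equation}
For $\pi\in B$ put
$$f(\pi)=\{u\in\cU^*:u\in\Des(\pi)\}\qquad\text{and}\qquad g(\pi)=\{u\in\cU^*:\delta(u)\in\Des(\pi)\}.$$
The left side of \eqref{eq:avoid} counts the $\pi\in B$ with $f(\pi)\subseteq\cU^*\setminus S$, and the right side counts those with $g(\pi)\subseteq\cU^*\setminus S$. Since $S\subseteq\cU^*$ was arbitrary, Lemma~\ref{lem:basic}(i) gives a bijection $\Psi_\cU:B\to B$ with $g\circ\Psi_\cU=f$. This is \eqref{eq:Dsym}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
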